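\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\al}{\alpha}
\newcommand{\lm}{\lambda}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\fm}{\mathfrak{m}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}{Example}[section]

\begin{document}

\title[Puiseux Series and Generalized Frobenius Manifolds]
{Puiseux Series and the Generalized Frobenius Manifolds of Affine Weyl Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jiang, Liu, Tian and Zhang that a set of pencil
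generators defines a generalized Frobenius manifold structure on the orbit space of an affine
Weyl group. The flat coordinates are obtained as leading coefficients of Puiseux expansions of
the Euclidean coordinates. This also shows that the diagonalizability of the Euler vector field,
a hypothesis of the original theorem, always holds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Frobenius manifolds are Dubrovin's geometric form of the associativity equations of
two-dimensional topological field theory \cite{Du96}. Basic examples live on the orbit spaces of
finite Coxeter groups \cite{Du96,SYS} and of extended affine Weyl groups \cite{DZ}. When the unit
vector field is not required to be flat, one speaks of generalized Frobenius manifolds
\cite{BFKPS,LQZ}.

Jiang, Liu, Tian and Zhang \cite{JLTZ1} found such structures on the orbit spaces of the affine
Weyl groups themselves. They deform the invariant Fourier polynomials by a parameter $\lm$, and
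call a set of generators \emph{pencil generators} if it turns the Euclidean metric into a flat
pencil $g+\lm\eta$. Their main theorem attaches a generalized Frobenius manifold of charge $1$ to
any set of pencil generators whose Euler vector field $E$ is diagonalizable. The sequel
\cite{JLTZ2} restates the theorem with the same hypotheses and applies it to the classical root
systems. Here we give a shorter proof, which needs no assumption on $E$.

The multiplication is defined by dividing Christoffel symbols by the degrees $d_\al$ of the flat
coordinates of $\eta$, so the crux is to show that no degree vanishes. The general theorems on
pencils of Dubrovin \cite[Theorem 2.1]{Du98} and of David and Strachan \cite[Theorem 20]{DS} take
this as a hypothesis, called regularity. In \cite[Appendix A]{JLTZ1} it is proved by assuming that
quasi-homogeneous flat coordinates of $\eta$ exist, deforming them into flat coordinates of
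$g+\lm\eta$ by solving a possibly resonant Fuchsian system, and comparing the result with the
Euclidean coordinates as $\lm\to\infty$.

We use the same limit, but start from the Euclidean coordinates. Their exponentials satisfy monic
equations over the invariant ring, and therefore have Puiseux expansions at $\lm=\infty$. The
leading coefficients of the resulting series are flat coordinates of $\eta$, and the leading
exponents give the $d_\al$. One argument thus shows that $E$ is diagonalizable and that its degrees
are positive and rational, and no differential equation has to be solved. We also do without the
product formula for the Jacobian, the polynomiality of the Christoffel symbols and the auxiliary
potentials that enter the proof in \cite{JLTZ1}.

Reading off flat coordinates from expansions of periods is a familiar device for Coxeter groups
and singularities; see \cite{BGK,Du96}. The algebra that leads from a regular pencil to a
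multiplication is due to Dubrovin \cite{Du98} and to David and Strachan \cite{DS}, and we include
its short derivation. Beyond elementary facts on root systems, fields and connections, the only
result that our proof quotes is the Newton--Puiseux theorem.

Sect.\,\ref{sec-inv} sets up the invariant ring and the pencil. Sect.\,\ref{sec-main} constructs
the flat coordinates and the multiplication, and ends with the main result,
Theorem~\ref{main}. The later sections are not needed for its proof.
Sect.\,\ref{sec-mono} gives brief proofs of two further results of \cite{JLTZ1},
Sect.\,\ref{sec-ex} treats an example, and Sect.\,\ref{sec-con} contains closing remarks.

\section{Invariant $\lm$-Fourier polynomials and pencil generators}\label{sec-inv}

The definitions and the two lemmas of this section come from \cite{JLTZ1}; we prove the lemmas for
completeness. We divide all degrees by the constant $\kappa$ defined below. Thus our $\theta_j$,
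$d_\al$ and $E$ are the $\theta_j/\kappa$, $d_\al/\kappa$ and $\tilde E$ of that paper.

\subsection{The invariant ring}
Consider an irreducible reduced root system $R$ spanning a Euclidean space $V$ of dimension
$\ell$, with simple roots $\al_j$, coroots $\al_j^\vee$, fundamental weights $\omega_j$, weight
lattice $P$ and Weyl group $W$. Recall from \cite[Ch.\,VI]{Bou} that $(\omega_i,\omega_j)>0$, and
that $\mu-\sigma\mu$ is a non-negative integral combination of simple roots whenever $\mu\in P$ is
dominant and $\sigma\in W$.

Fix a nonzero weight $\omega=\sum_r m_r\omega_r$ with $m_r\in\mathbb Z_{\ge0}$, and put
\[
S=\{r\mid m_r>0\},\qquad \kappa=\gcd\{(\omega,\al_r)\mid 1\le r\le\ell\},\qquad
\theta(\nu)=\frac{(\nu,\omega)}{\kappa},\qquad \theta_j=\theta(\omega_j).
\]
The $\theta(\al_r)$ are non-negative integers, positive exactly for $r\in S$. The $\theta_j$ are
positive rational numbers.

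For $x=\sum_j x^j\al_j^\vee\in V\otimes\CC$ and $\nu\in P$ write
$q^\nu=\mathrm e^{2\pi i(\nu,x)}$, so that $q^{\omega_j}=\mathrm e^{2\pi ix^j}$. The
$\lm$-Fourier polynomials form the graded ring
\[
\sA=\bigoplus_{\nu\in P}\CC[\lm]\,q^\nu,\qquad \deg\lm=1,\quad \deg q^\nu=\theta(\nu).
\]
Setting $\lm=\mathrm e^{-2\pi i\kappa c}$, one lets the affine Weyl group act on the point
$c\omega+x$, with $c$ fixed. The translations then act trivially on $\sA$, and $W$ acts on
$\sA[\lm^{-1}]$ by the degree-preserving automorphisms
\begin{equation}\label{action}
\sigma(\lm)=\lm,\qquad \sigma(q^\nu)=\lm^{\theta(\nu-\sigma\nu)}q^{\sigma\nu}.
\end{equation}
Let $\sA^W$ be the ring of invariant elements of $\sA$. It contains the basic generators
\[
y^j=\sum_{\nu\in W\omega_j}\lm^{\theta(\omega_j-\nu)}q^\nu,\qquad j=1,\dots,\ell.
\]
Elements $z^1,\dots,z^\ell\in\sA^W$ are called \emph{proper generators} if each $z^j$ is
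homogeneous of degree $\theta_j$ and $z^j_0:=z^j|_{\lm=0}$ equals $y^j|_{\lm=0}$.

\begin{lem}\label{lem-inv}
Proper generators have the following properties.
\begin{enumerate}[(i)]
\item $\sA^W=\CC[z^1,\dots,z^\ell,\lm]$.
\item $z_0^1,\dots,z_0^\ell$ are algebraically independent, and so are $z^1,\dots,z^\ell,\lm$.
\item $z_0^r=\mathrm e^{2\pi ix^r}$ for $r\in S$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The height of a weight is the sum of its coordinates in the basis of simple roots. For
dominant $\mu=\sum n_j\omega_j$ we have
\begin{equation}\label{top}
\prod_j(y^j)^{n_j}=q^\mu+\text{terms of smaller height}.
\end{equation}
The weights occurring in an invariant form a $W$-stable set, so those of greatest height are
dominant. We can remove them by subtracting $\CC[\lm]$-multiples of the products \eqref{top}, and
induction on the height gives $\sA^W=\CC[y,\lm]$. In particular $\sA^W$ is non-negatively graded.
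As $z^j-y^j\in\lm\sA^W$, we get $\sA^W=\CC[z]+\lm\sA^W$, and (i) follows by induction on the
degree.

(ii) By \eqref{top}, distinct monomials in the $z_0^j$ have distinct highest terms, so they are
linearly independent. A relation among $z^1,\dots,z^\ell,\lm$, divided by a suitable power of
$\lm$, would give a relation among the $z^j_0$.

(iii) Suppose that $\nu=\omega_r-\sum n_s\al_s\in W\omega_r$ contributes to $z_0^r$. Then
$\sum n_s\theta(\al_s)=0$, so $n_r=0$ and $(\nu,\omega_r)=(\omega_r,\omega_r)$. Since $\nu$ and
$\omega_r$ have the same length, $\nu=\omega_r$.
\end{proof}

\subsection{Pencil generators}
The orbit space is $\cM=\CC^\ell$ with coordinates $z^1,\dots,z^\ell$. For each $\lm\in\CC$ the
proper generators define a map $\varphi_\lm\colon V\otimes\CC\to\cM$. The matrix
$((\omega_r,\omega_s))$ is inverse to $((\al_r^\vee,\al_s^\vee))$, and $W$ acts by isometries.
Hence
\begin{equation}\label{metric}
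g_\lm^{ij}=\frac1{4\pi^2}\sum_{r,s}(\omega_r,\omega_s)
\frac{\p z^i}{\p x^r}\frac{\p z^j}{\p x^s}
\end{equation}
is an element of $\sA^W=\CC[z,\lm]$ of degree $\theta_i+\theta_j$. By Lemma~\ref{lem-inv}(ii), the
map $(x,\lm)\mapsto(z,\lm)$ is locally biholomorphic at some point with $\lm=0$. There
$g_\lm=(g^{ij}_\lm)$ is a non-degenerate contravariant metric with flat coordinates
$x^1,\dots,x^\ell$. Its Levi-Civita connection $\nabla^\lm$ has Christoffel symbols
$\Gamma^j_{\lm,rk}\in\CC(z,\lm)$, so it is flat wherever $\det g_\lm\ne0$.

\begin{defn}
Proper generators are called \emph{pencil generators} if $g_\lm=g+\lm\eta$, where $g$ and $\eta$
depend only on $z$ and $\det\eta\not\equiv0$, and if the contravariant Christoffel symbols
$-\sum_r g_\lm^{ir}\Gamma^j_{\lm,rk}$ are polynomials of degree at most one in $\lm$.
\end{defn}

From now on we fix a set of pencil generators, and define
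\begin{gather*}
\cM_\eta=\{z\in\cM\mid\det\eta(z)\ne0\},\qquad
\cM_D=\{z\in\cM_\eta\mid z^r\neq0\text{ for all }r\in S\},\\
E=\sum_{j}\theta_jz^j\frac{\p}{\p z^j},\qquad
\omega_e=-\frac1\kappa\sum_{r\in S}m_r\,\dif\log z^r .
\end{gather*}
We write $g^\sharp\xi=g(\xi,\cdot)$ for a one-form $\xi$, and similarly for the other metrics.
Let $\nabla$ be the Levi-Civita connection of $\eta$ on $\cM_\eta$. Since $\nabla^\lm$ is also the
Levi-Civita connection of $\eta+\lm^{-1}g$, its Christoffel symbols are regular at $\lm=\infty$,
and
\begin{equation}\label{limit}
\nabla^\lm=\nabla+O(\lm^{-1}).
\end{equation}
In particular $\nabla$ is flat.

\begin{lem}\label{lem-E}
We have $\cL_Eg=0$, $\cL_E\eta=-\eta$ and $g^\sharp\omega_e=E$. Where $\det g\ne0$, the operators
$\nabla^0_E$ and $\cL_E$ agree on one-forms.
\end{lem}

\begin{proof}
The first two identities restate that $\deg g_\lm^{ij}=\theta_i+\theta_j$. The other two are
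identities between rational tensors, so we may check them in local coordinates $x^j$ given by
$\varphi_0$. The homogeneity of the $z_0^j$ and Lemma~\ref{lem-inv}(iii) give
\[
E=\frac1{2\pi i}\sum_j\theta_j\frac{\p}{\p x^j},\qquad
\omega_e=-\frac{2\pi i}{\kappa}\sum_r m_r\,\dif x^r,\qquad
g(\dif x^r,\dif x^j)=\frac{(\omega_r,\omega_j)}{4\pi^2}.
\]
Thus $g^\sharp\omega_e=E$. Moreover $\nabla^0_E=\cL_E$, because $E$ and $g$ have constant
components.
\end{proof}

\section{The construction of the generalized Frobenius manifold}\label{sec-main}

\subsection{Flat coordinates as leading coefficients}
The Newton--Puiseux theorem \cite[Ch.\,IV, \S3]{Wa} states that if $K$ is an algebraically closed
field of characteristic zero, then the field of formal Puiseux series
\[
\mathbb L=\bigcup_{N\ge1}K((\lm^{-1/N}))
\]
is algebraically closed. We take for $K$ the algebraic closure of $\CC(z^1,\dots,z^\ell)$, and
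denote by $\fm\subset\mathbb L$ the set of series that contain only negative powers of $\lm$.

By Lemma~\ref{lem-inv}(ii), the fraction field of $\sA$, which has transcendence degree $\ell+1$,
is algebraic over $\CC(z,\lm)$. We may therefore embed it into $\mathbb L$ over $\CC(z,\lm)$.
Derivations extend uniquely to algebraic extensions, so the partial derivatives with respect to
$z^1,\dots,z^\ell,\lm$ can be computed term by term in $\mathbb L$. The differential $\dif$ is
always taken with $\lm$ fixed.

\begin{prop}\label{prop-flat}
Near every point of $\cM_\eta$ the metric $\eta$ has flat coordinates $t^1,\dots,t^\ell$ such that
\begin{equation}\label{Ediag}
E=\sum_{\al}d_\al t^\al\frac{\p}{\p t^\al},\qquad d_\al\in\mathbb Q_{>0}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the series $u_j=\lm^{-\theta_j}q^{\omega_j}$ lies in $\CC^\times+\fm$.}
By \eqref{action}, the conjugates $\sigma(q^{\omega_j})$ belong to $\sA$ and have degree
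$\theta_j$. Hence
\[
\prod_{\sigma\in W}\bigl(X-\sigma(q^{\omega_j})\bigr)=X^n+f_1X^{n-1}+\dots+f_n,
\]
where $f_k\in\sA^W=\CC[z,\lm]$ is homogeneous of degree $k\theta_j$. Moreover
$f_n=\pm\lm^{n\theta_j}$, because $\sum_\sigma\sigma\omega_j=0$. It follows that
\[
u_j^n+b_1u_j^{n-1}+\dots+b_{n-1}u_j\pm1=0,\qquad
b_k=f_k(\lm^{-\theta_1}z^1,\dots,\lm^{-\theta_\ell}z^\ell,1).
\]
All $\theta_r$ are positive, so $b_k\in\CC+\fm$. Then $u_j$ contains no positive power of $\lm$,
for otherwise the leading term of $u_j^n$ could not cancel. The coefficient $c_j$ of $\lm^0$ in
$u_j$ is thus a root of a monic complex polynomial with constant term $\pm1$, and so
$c_j\in\CC^\times$.

\emph{Step 2: leading coefficients are flat and quasi-homogeneous.}
By Step 1, the logarithmic series defines $w_j=\log(u_j/c_j)\in\fm$. The differentials
$\dif w_j=2\pi i\,\dif x^j$ are linearly independent and $\nabla^\lm$-parallel. The derivation
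$E+\lm\p_\lm$ agrees with the grading derivation of $\sA$ on $z^1,\dots,z^\ell,\lm$, hence on all
of $\sA$. It therefore annihilates $u_j$ and $w_j$. Consequently the $\CC$-span
$\mathcal S\subset\fm$ of $w_1,\dots,w_\ell$ has dimension $\ell$, and every $v\in\mathcal S$
satisfies
\[
\nabla^\lm\dif v=0,\qquad (E+\lm\p_\lm)v=0 .
\]
If $v\neq0$, write $v=t\lm^{-a}+(\text{lower powers of }\lm)$ with $t\in K^\times$ and
$a\in\mathbb Q_{>0}$. By \eqref{limit}, the coefficients of $\lm^{-a}$ in these two equations give
\begin{equation}\label{lead}
\nabla\dif t=0,\qquad E(t)=at.
\end{equation}

\emph{Step 3: there are enough leading coefficients.}
By Gaussian elimination, $\mathcal S$ has a basis
\begin{equation}\label{basis}
v^\al=t^\al\lm^{-d_\al}+(\text{lower powers of }\lm),\qquad \al=1,\dots,\ell,
\end{equation}
in which the $t^\al$ that share an exponent are linearly independent over $\CC$. Eigenfunctions of
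$E$ with different eigenvalues are independent, and $d_\al\neq0$. Hence $1,t^1,\dots,t^\ell$ are
linearly independent over $\CC$, and so are $\dif t^1,\dots,\dif t^\ell$.

Realize the algebraic functions $t^\al$ as holomorphic functions on a small ball in $\cM_\eta$.
The forms $\dif t^\al$ are parallel, so they are independent at every point of the ball. By
\eqref{lead}, the $t^\al$ are flat coordinates that satisfy \eqref{Ediag}. Flat coordinates
continue analytically along every path in the connected manifold $\cM_\eta$, and the continuation
preserves \eqref{Ediag}.
\end{proof}

\subsection{The difference of the connections}
Following \cite{DS,Du98}, consider the tensorial operation on one-forms
\begin{equation}\label{circ}
\xi\circ\zeta=(\nabla^\lm-\nabla)_{g_\lm^\sharp\xi}\,\zeta .
\end{equation}
It has degree at most one in $\lm$ by the definition of pencil generators, and it is bounded as
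$\lm\to\infty$ by \eqref{limit}. So it does not depend on $\lm$. It is holomorphic on all of
$\cM_\eta$, since near any point of $\cM_\eta$ the metric $g_\lm$ is non-degenerate for large
$\lm$. In flat coordinates of $\eta$ we have
$\dif t^\al\circ\dif t^\beta=\Gamma^{\al\beta}_\gamma\dif t^\gamma$, where the
$\Gamma^{\al\beta}_\gamma$ are the contravariant Christoffel symbols of $g$, and of every $g_\lm$.
Repeated upper and lower Greek indices are summed, except that the index of a degree $d_\beta$ is
not counted.

The next lemma is \cite[Lemma 2.2]{Du98}.

\begin{lem}\label{lem-pencil}
For all one-forms $\xi,\zeta,\chi$ on $\cM_\eta$ the following identities hold:
\begin{enumerate}[(i)]
\item $h(\xi\circ\zeta,\chi)=h(\xi,\chi\circ\zeta)$ for $h=g$ and for $h=\eta$;
\item $\p_\gamma\Gamma^{\al\beta}_\delta=\p_\delta\Gamma^{\al\beta}_\gamma$, where
$\p_\gamma=\p/\p t^\gamma$;
\item $(\xi\circ\zeta)\circ\chi=(\xi\circ\chi)\circ\zeta$.
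\end{enumerate}
\end{lem}

\begin{proof}
Both connections in \eqref{circ} are torsion free, so $((\nabla^\lm-\nabla)_X\zeta)(Y)$ is
symmetric in $X$ and $Y$. Taking $X=g_\lm^\sharp\xi$ and $Y=g_\lm^\sharp\chi$ gives (i) for
$h=g+\lm\eta$ and all large $\lm$, hence for $g$ and $\eta$.

Introduce the matrices $G=(g_\lm^{\al\beta})$ and $\Gamma_\gamma=(\Gamma_\gamma^{\al\beta})$. On
the column of components of a one-form, $\nabla^\lm_\gamma$ acts as
$\p_\gamma+G^{-1}\Gamma_\gamma$. Compatibility with the metric reads
$\p_\gamma G=\Gamma_\gamma+\Gamma_\gamma^T$. The flatness of $\nabla^\lm$ therefore becomes
\[
0=G\,[\nabla^\lm_\gamma,\nabla^\lm_\delta]
=\p_\gamma\Gamma_\delta-\p_\delta\Gamma_\gamma
-\Gamma_\gamma^TG^{-1}\Gamma_\delta+\Gamma_\delta^TG^{-1}\Gamma_\gamma .
\]
Insert $G^{-1}=\lm^{-1}\eta^{-1}+O(\lm^{-2})$, where $\eta^{-1}=(\eta_{\al\beta})$. The
coefficient of $\lm^0$ gives (ii). The coefficient of $\lm^{-1}$ says that the matrix
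$\Gamma_\gamma^T\eta^{-1}\Gamma_\delta$ is symmetric. By (i), its $(\al,\beta)$ entry is
\[
\Gamma^{\mu\al}_\gamma\eta_{\mu\nu}\Gamma^{\nu\beta}_\delta
=\eta_{\gamma\mu}\Gamma^{\mu\al}_\nu\Gamma^{\nu\beta}_\delta ,
\]
and the symmetry of this expression in $\al$ and $\beta$ is (iii).
\end{proof}

\subsection{The main theorem}

\begin{defn}[\cite{Du96,JLTZ1,LQZ}]
A \emph{generalized Frobenius manifold} of charge $d$ is a complex manifold with a holomorphic
commutative and associative multiplication of tangent vectors, a unit vector field $e$, a
holomorphic metric $\langle\cdot\,,\cdot\rangle$ for which
$c(X,Y,Z)=\langle X\cdot Y,Z\rangle$ is symmetric, and a vector field $E$, subject to three axioms:
\begin{enumerate}[FM1.]
\item the Levi-Civita connection $\nabla$ of the metric is flat;
\item the $4$-tensor $\nabla c$ is symmetric;
\item $\nabla\nabla E=0$, the operator $\nabla E$ is diagonalizable, and $\cL_E$ multiplies the
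multiplication tensor by $1$ and the metric $\langle\cdot\,,\cdot\rangle$ by $2-d$.
\end{enumerate}
Its \emph{intersection form} is $(\xi,\zeta)\mapsto i_E(\xi\cdot\zeta)$, where one-forms are
identified with vector fields by the metric.
\end{defn}

\begin{thm}[Main]\label{main}
For any set of pencil generators associated with $R$ and $\omega$, the vector field $E$ is
diagonalizable, as in \eqref{Ediag}, and $\cM_D$ is a generalized Frobenius manifold of charge $1$
with flat metric $\eta$. Its multiplication corresponds under $\eta^\sharp$ to
\begin{equation}\label{product}
\dif t^\al\cdot\dif t^\beta=\frac1{d_\beta}\Gamma^{\al\beta}_\gamma\,\dif t^\gamma .
\end{equation}
Its Euler vector field is $E$, its intersection form is $g$, and its unit vector field is
\[
e=\eta^\sharp\omega_e=-\frac1\kappa\operatorname{grad}_\eta\sum_{r\in S} m_r\log z^r .
\]
\end{thm}

\begin{proof}
The first assertion is Proposition~\ref{prop-flat}. Define an endomorphism $Q$ of $T^*\cM_D$ by
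$Q\zeta=\omega_e\circ\zeta$. Formula \eqref{circ} with $\lm=0$ and Lemma~\ref{lem-E} give
\[
Q\zeta=\nabla^0_E\zeta-\nabla_E\zeta=\cL_E\zeta-\nabla_E\zeta
\]
where $\det g\neq0$. Thus $Q\,\dif t^\beta=d_\beta\,\dif t^\beta$ there, and by continuity on all
of $\cM_D$. Since $d_\beta>0$, the operator $Q$ is invertible, and
\[
\xi\cdot\zeta=\xi\circ Q^{-1}\zeta
\]
is a holomorphic multiplication on $T^*\cM_D$. It has the form \eqref{product} in any flat
coordinates that satisfy \eqref{Ediag}. By construction and by Lemma~\ref{lem-pencil},
\begin{equation}\label{three}
\omega_e\cdot\zeta=\zeta,\qquad
(\xi\cdot\zeta)\cdot\chi=(\xi\cdot\chi)\cdot\zeta,\qquad
h(\xi\cdot\zeta,\chi)=h(\xi,\chi\cdot\zeta)\quad(h=g,\eta).
\end{equation}

Putting $\xi=\omega_e$ in the second identity shows that the multiplication is commutative. The
same identity then shows that it is associative. The third identity with $h=\eta$ now says that
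$c$ is symmetric. With $h=g$ and $\chi=\omega_e$ it identifies the intersection form:
\[
i_E(\xi\cdot\zeta)=g(\xi\cdot\zeta,\omega_e)=g(\xi,\zeta).
\]

Axiom FM1 was noted after \eqref{limit}. By Lemma~\ref{lem-pencil}(ii) and \eqref{product}, the
derivative $\p_\delta c_{\al\beta\gamma}$ is symmetric in $\gamma$ and $\delta$, which gives FM2.
The first two conditions of FM3 follow from \eqref{Ediag}. The flow of $E$ preserves $g$ and
$\omega_e$ and rescales $\eta$. It therefore preserves $\nabla^0$, $\nabla$, $\circ$ and $Q$, and
hence the multiplication of one-forms. Finally $\cL_E\eta=-\eta$ and $\cL_E\eta^{-1}=\eta^{-1}$,
so the charge is $1$. Transferring the multiplication to vector fields uses $\eta^{-1}$ twice and
$\eta$ once, so $\cL_E$ multiplies the resulting tensor by $1+1-1=1$.
\end{proof}

\section{Polynomiality and the monodromy group}\label{sec-mono}

The following two results were first obtained in \cite[Sect.\,4]{JLTZ1}. Both follow quickly from
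what we have proved.

\begin{cor}
Each $z^j$ is a quasi-homogeneous polynomial in $t^1,\dots,t^\ell$.
\end{cor}

\begin{proof}
By homogeneity, $\lm^{-\theta_j}z^j$ is a complex Laurent polynomial in the $u_k=c_k\exp w_k$. It
is therefore a nonzero complex power series in the elements $v^\al$ of \eqref{basis}. Give $v^\al$
the weight $d_\al>0$, and let the polynomial $P_j$ be the part of this series of lowest weight $a$.
Then
\[
\lm^{-\theta_j}z^j=\lm^{-a}P_j(t^1,\dots,t^\ell)+(\text{lower powers of }\lm).
\]
As the $t^\al$ are coordinates, $P_j(t)\ne0$. Hence $a=\theta_j$ and $z^j=P_j(t)$.
\end{proof}

The monodromy group of $\cM_D$ consists of the affine transformations that the flat coordinates of
$g$ undergo along loops in $U=\{z\in\cM_D\mid\det g(z)\ne0\}$. Let $W_\omega$ be the stabilizer of
$\omega$ in $W$, and identify the coroot lattice with $\mathbb Z^\ell$.

\begin{prop}
The monodromy group of $\cM_D$ is $W_\omega\ltimes\mathbb Z^\ell$.
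\end{prop}

\begin{proof}
By \eqref{action}, an element $\sigma\in W_\omega$ acts by $q^\nu\mapsto q^{\sigma\nu}$, so it
fixes each $z_0^j$. For dominant $\mu$, the sum of the $W$-orbit of $q^\mu$ lies in $\CC[z,\lm]$.
At $\lm=0$ it becomes the sum of the $q^\nu$ with $\nu\in W\mu$ and $\theta(\nu)=\theta(\mu)$.
These $\nu$ form the orbit $W_\omega\mu$. Indeed, one passes from $\nu$ to $\mu$ by simple
reflections that each add a positive multiple of a simple root, and these roots must all be
orthogonal to $\omega$.

If $\mu$ has greatest height in an arbitrary $W_\omega$-orbit in $P$, then $\mu+n\omega$ is
dominant for large $n$. The ring of $W_\omega$-invariant Fourier polynomials is therefore
$\CC[z_0^1,\dots,z_0^\ell,q^{-\omega}]$, where $q^\omega=\prod_r(z_0^r)^{m_r}$. So $\varphi_0$
identifies $\{z\mid z^r\ne0\text{ for all }r\in S\}$ with the quotient of $V\otimes\CC$ by
$W_\omega\ltimes\mathbb Z^\ell$. By \eqref{metric}, $\varphi_0$ is unramified over $U$. The set
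$\varphi_0^{-1}(U)$ is connected, being the complement of a proper analytic subset. Thus the flat
coordinates $x^j$ of $g$ live on a connected Galois covering of $U$ with group
$W_\omega\ltimes\mathbb Z^\ell$, which proves the claim.
\end{proof}

\section{An example}\label{sec-ex}

\begin{ex}[$(R,\omega)=(C_\ell,\omega_\ell)$]
The case $\ell=3$ is computed in \cite[Sect.\,5]{JLTZ1}. In the standard orthonormal basis we have
$\omega=e_1+\dots+e_\ell$ and $\kappa=2$. The basic generators $y^j$ are the elementary symmetric
polynomials in $s_k=q^{e_k}+\lm q^{-e_k}$, and
\[
g_\lm(\dif s_k,\dif s_m)=\delta_{km}(4\lm-s_k^2).
\]
In the local coordinates $s_k$ the only nonzero contravariant Christoffel symbols are
$\Gamma^{kk}_k=-s_k$, so the $y^j$ are pencil generators. Writing
$\lm^{-1/2}q^{e_k}=i\exp v^k$, we find
\[
v^k=\operatorname{arcsinh}\frac{s_k}{2i\lm^{1/2}}=\frac{s_k}{2i}\,\lm^{-1/2}+O(\lm^{-3/2}).
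\]
The construction of Proposition~\ref{prop-flat} thus yields the flat coordinates $t^k=s_k/(2i)$,
which are algebraic functions of the $y^j$ and have $d_k=\frac12$. Formula \eqref{product} gives
$\dif s_k\cdot\dif s_m=-2\delta_{km}s_k\,\dif s_k$. The unity of this multiplication is
$-\frac12\sum_k\dif\log s_k=-\frac12\dif\log y^\ell$, as Theorem~\ref{main} asserts.
\end{ex}

\section{Conclusions}\label{sec-con}

Every set of pencil generators yields a generalized Frobenius manifold, with no further condition
to be checked. The root system enters the proof in two places. The monic equations of Step~1 make
the degrees of the flat coordinates positive, and the identity $z_0^r=\mathrm e^{2\pi ix^r}$ for
$r\in S$ gives the formula for the unity. Our argument does not address the question, raised in
\cite{JLTZ1}, of which pairs $(R,\omega)$ admit pencil generators.

\end{document}
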